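\documentclass{amsart}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The triangular PPW inequality]{A Short Proof of the Triangular Ashbaugh--Benguria--Payne--P\'olya--Weinberger Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the first two Dirichlet--Laplacian eigenvalues of a triangle satisfy $\lambda_2/\lambda_1\le 7/3$, with equality only for the equilateral triangle. The proof covers acute and obtuse triangles together and needs no computer. Its main ingredients are the concavity of the normalized first eigenvalue in the squared side lengths, and a bound on $\lambda_2$ obtained by packing a parallelogram and a reduced copy of the triangle into the triangle itself.
\end{abstract}

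\maketitle
\pagestyle{plain}

\section{Introduction}

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet--Laplacian eigenvalues of a bounded planar domain. Payne, P\'olya, and Weinberger \cite{PPW} showed that $\lambda_2/\lambda_1\le3$ and conjectured that the disc has the largest ratio. Ashbaugh and Benguria \cite{AB} proved this conjecture. Its polygonal version \cite{AF,Siudeja} asks whether the regular $n$-gon has the largest ratio among $n$-gons. A recent preprint of Deng, Luo, and Xie \cite{DLX} treats $n\ge5$. Here we are concerned with $n=3$.

\begin{theorem}\label{main}
Every triangle satisfies
\begin{equation}
\frac{\lambda_2}{\lambda_1}\le\frac73,
\end{equation}
and equality holds if and only if the triangle is equilateral.
\end{theorem}

Siudeja \cite{Siudeja} proved the inequality for acute triangles, by reducing it to polynomial inequalities verified with computer algebra. Arbon, Mannan, Psenka, and Ragavan \cite{AMPR} completed the proof by treating right and obtuse triangles in four further regions, using Mathematica computations and estimates for zeros of Bessel functions. Arbon \cite{Arbon} later gave a second proof, including the equality case, based on perturbation theory and a finite element search.

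The proof below uses none of these results. Apart from the variational principles, it takes from the literature only the lowest eigenvalues of the equilateral and 45-45-90 triangles and two classical facts about symmetrization. All are stated in Section~\ref{outline}.

\section{Proof Outline}\label{outline}

As in \cite{AMPR}, we scale the longest side to length $1$ and take the triangle $T$ to have vertices $V_1=(0,0)$, $V_2=(1,0)$, $V_3=(p,q)$, with $q>0$. Our parameters are the squares of the other two sides,
\[
X=(1-p)^2+q^2,\qquad Y=p^2+q^2 .
\]
After a reflection we may assume $X\le Y\le1$, so that $1/2\le p<1$. Since $p=(1-X+Y)/2$, the function $q^2=Y-p^2$ is concave in $(X,Y)$. Thus the pairs $(X,Y)$ that come from triangles form a convex set $\{q^2>0\}$. On this set we define
\[
\Lambda_k=\frac{q^2\lambda_k}{\pi^2},\qquad\text{so that}\qquad \frac{\Lambda_2}{\Lambda_1}=\frac{\lambda_2}{\lambda_1}.
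\]

We first observe that \emph{$\Lambda_1$ is a concave function of $(X,Y)$}. Let $t_1,t_2,t_3$ be the barycentric coordinates of $T$. The derivatives along the three edge vectors are
\begin{align*}
D_1&=(p-1)\partial_x+q\partial_y=\partial_{t_3}-\partial_{t_2},\\
D_2&=-p\partial_x-q\partial_y=\partial_{t_1}-\partial_{t_3},\\
D_3&=\partial_x=\partial_{t_2}-\partial_{t_1}.
\end{align*}
Expanding the squares gives $q^2|\nabla f|^2=\sum_jc_j|D_jf|^2$, where
\[
c_1=p=\frac{1-X+Y}2,\quad c_2=1-p=\frac{1+X-Y}2,\quad c_3=q^2-p(1-p)=\frac{X+Y-1}2 .
\]
Hence
\begin{equation}\label{rayleigh}
q^2\,\frac{\int_T|\nabla f|^2}{\int_T|f|^2}=\sum_{j=1}^3c_j\,\frac{\int_T|D_jf|^2}{\int_T|f|^2}.
\end{equation}
If $f$ is a fixed function of the barycentric coordinates, the quotients on the right do not depend on $T$. So $\Lambda_1$ is an infimum of affine functions of $(X,Y)$, and is concave. This is an instance of convexity by transplantation \cite{PSch}; see \cite{LS} for related arguments on triangles.

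We need to know $\Lambda_1$ at three points. The points $E=(1,1)$ and $R=(\frac12,\frac12)$ represent the equilateral and 45-45-90 triangles. The first has $\lambda_1=16\pi^2/3$ and $\lambda_2=112\pi^2/9$ \cite{McCartin}, and the second, being half of a square, has $\lambda_1=10\pi^2$. The third point is $N=(\frac23,1)$, where $q=\sqrt5/3$. P\'olya and Szeg\H{o} proved that a triangle of area $A$ has $\lambda_1\ge4\pi^2/(\sqrt3A)$ (see \cite{PS} or \cite[Chapter~3]{Henrot}), that is, $\Lambda_1\ge8q/\sqrt3$. Therefore
\begin{equation}\label{points}
\Lambda_1(E)=4,\qquad \Lambda_1(R)=\frac52,\qquad \Lambda_1(N)\ge\frac{8\sqrt{15}}9>3.44 .
\end{equation}

For thin triangles we use the following bound of Freitas and Siudeja \cite{FS}:
\begin{equation}\label{thin}
\Lambda_1\ge(1+q)^2 .
\end{equation}
We include the proof, which is short. Steiner symmetrization does not increase $\lambda_1$ (see \cite{PS} or \cite[Chapter~2]{Henrot}). Symmetrizing $T$ about the $x$-axis and then about the $y$-axis gives the rhombus $|x|+|y|/q<1/2$. Its chords in the orthogonal directions $(1,1)$ and $(1,-1)$ have length at most $\sqrt2/(1+1/q)$. Apply the inequality $\int_0^L|g'|^2\ge\pi^2L^{-2}\int_0^L|g|^2$, valid for $g(0)=g(L)=0$, on all these chords. Adding the two directions gives $\lambda_1\ge\pi^2(1+1/q)^2$, which is \eqref{thin}.

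We cover the triangles with $X\le Y\le1$ by three areas, shown in Figure~\ref{fig}. Each has its own upper bound on $\lambda_2$:
\begin{center}
\begin{tabular}{lll}
Area I: & $3X\ge Y+1$, & the equilateral bound \eqref{eqbound};\\
Area II: & $3X\le Y+1$ and $q\ge1/8$, & the parallelogram bound \eqref{parbound};\\
Area III: & $q\le1/8$, & the rectangle bound \eqref{recbound}.
\end{tabular}
\end{center}
The first two bounds reduce the theorem to showing that $\Lambda_1$ lies above an affine function of $(X,Y)$. By concavity, this has to be checked only at extreme points.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.6]
\draw (0,1)--(1,1)--(0.25,0.25);
\draw (0.5,0.5)--(0.6667,1);
\draw[dashed] plot[domain=0.5:1,samples=40] ({(1-\x)*(1-\x)},{\x*\x});
\draw plot[domain=0.5:0.992,samples=40] ({(1-\x)*(1-\x)+0.0156},{\x*\x+0.0156});
\fill (1,1) circle (0.008) node[above] {$E$};
\fill (0.6667,1) circle (0.008) node[above] {$N$};
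\fill (0.5,0.5) circle (0.008) node[below right] {$R$};
\node at (0.74,0.87) {I};
\node at (0.3,0.72) {II};
\draw[->] (0.03,0.33) node[below] {III} -- (0.13,0.43);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=4.6]
\filldraw[fill=black!10] (0,0)--(0.6552,0)--(0.4586,0.3276)--cycle;
\filldraw[fill=black!25] (0.6552,0)--(0.8966,0.1724)--(0.7,0.5)--(0.4586,0.3276)--cycle;
\draw (0,0) node[below] {$V_1$}--(1,0) node[below] {$V_2$}--(0.7,0.5) node[above] {$V_3$}--cycle;
\node at (0.38,0.11) {$T'$};
\node at (0.68,0.25) {$P$};
\end{tikzpicture}
\caption{Left: the three areas in the $(X,Y)$-plane; the dashed curve is $q=0$. Right: the reduced copy $T'$ and the parallelogram $P$ of Section~\ref{parsec}.}
\label{fig}
\end{figure}

\section{Upper Bounds on $\lambda_2$}

Throughout this section $X\le Y\le1$.

\subsection{Equilateral Bound}

We transplant two eigenfunctions of the equilateral triangle to $T$, as in \cite{Siudeja}. Following \cite{LS,Arbon}, we work with the sum $\lambda_1+\lambda_2$, so that no mixed energy integral is needed.

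In the coordinates $\xi=\pi(t_2-t_1)/3$ and $\sigma=\pi(t_1+t_2)$, every triangle becomes $\{0<\sigma<\pi,\ |\xi|<\sigma/3\}$, and $D_3=\frac{2\pi}3\partial_\xi$. We write $\int$ for the integral over this set with respect to $d\xi\,d\sigma$. Put
\begin{align*}
u&=2\cos3\xi\,\sin\sigma-\sin2\sigma=4\sin\pi t_1\,\sin\pi t_2\,\sin\pi t_3,\\
w&=e^{5i\xi}\sin\sigma+e^{-4i\xi}\sin2\sigma-e^{-i\xi}\sin3\sigma\eqqcolon w_1+w_2-w_3 .
\end{align*}
Multiplying out shows that $w=u\,(e^{2i\xi}+2e^{-i\xi}\cos\sigma)$. With $\omega=e^{2\pi i/3}$, this reads
\begin{equation}\label{factor}
w=u\left(e^{2\pi i(t_2-t_1)/3}+\omega e^{2\pi i(t_1-t_3)/3}+\omega^2e^{2\pi i(t_3-t_2)/3}\right).
\end{equation}
So $u$ and $w$ vanish on the boundary. On the equilateral triangle we have $\Delta=\frac{4\pi^2}9(\partial_\xi^2+3\partial_\sigma^2)$, so there they are eigenfunctions with eigenvalues $16\pi^2/3$ and $112\pi^2/9$.

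\subsubsection{Consequences of symmetry}
Let $(\rho f)(t_1,t_2,t_3)=f(t_2,t_3,t_1)$. This operation preserves integrals, and $D_j\rho=\rho D_{j-1}$ with indices modulo $3$. Clearly $\rho u=u$, and \eqref{factor} gives $\rho w=\omega w$. It follows that
\begin{equation}\label{sym}
\int uw=\int w^2=0,\qquad \int(D_jw)^2=\omega^j\int(D_3w)^2,
\end{equation}
and that $\int(D_ju)^2$ and $\int|D_jw|^2$ do not depend on $j$. Applying \eqref{rayleigh} to the equilateral triangle, where $c_j=1/2$ and $q^2=3/4$, we find
\begin{equation}\label{iso}
\frac{\int(D_ju)^2}{\int u^2}=\frac{8\pi^2}3,\qquad \frac{\int|D_jw|^2}{\int|w|^2}=\frac{56\pi^2}9 .
\end{equation}

\subsubsection{Two integrals}
We have $\int|w_j|^2=\int_0^\pi\frac{2\sigma}3\sin^2j\sigma\,d\sigma=\pi^2/6$. For $j\ne k$, integration in $\xi$ turns $\int w_j\overline{w_k}$ into a multiple of $\int_0^\pi\sin\sigma\sin2\sigma\sin3\sigma\,d\sigma=0$. Hence $\int|w|^2=\pi^2/2$.

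Next, each product $w_jw_k$ has the form $e^{in\xi}\sin j\sigma\sin k\sigma$, with $n$ as in the table below. In each case $(-1)^{j+k}\cos(n\pi/3)=-1/2$, and so
\begin{align*}
\int w_jw_k&=\frac1n\int_0^\pi\sin\frac{n\sigma}3\,\bigl(\cos(j-k)\sigma-\cos(j+k)\sigma\bigr)\,d\sigma\\
&=\frac92\left(\frac1{n^2-9(j-k)^2}-\frac1{n^2-9(j+k)^2}\right).
\end{align*}
The six values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(j,k)&(1,1)&(2,2)&(3,3)&(1,2)&(1,3)&(2,3)\\ \hline
n&10&-8&-2&1&4&-5\\
\frac{3200}9\int w_jw_k&-9&45&405&-180&-\frac{135}2&108
\end{array}
\]
Since $D_3w=\frac{2\pi i}3(5w_1-4w_2+w_3)$, we obtain
\begin{equation}\label{split}
\frac{\int(D_3w)^2}{\int|w|^2}=-\frac{-225+720+405+7200-675-864}{400}=-\frac{6561}{400}.
\end{equation}
This constant governs the splitting of the double eigenvalue of the equilateral triangle, and it also appears in \cite{Arbon}.

\subsubsection{The bound}
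Let $v=\re(e^{-5\pi i/12}w)$. By \eqref{sym}, $v$ is orthogonal to $u$. The identity $2(\re z)^2=|z|^2+\re z^2$, together with \eqref{sym}--\eqref{split}, gives
\[
\frac{\int(D_jv)^2}{\int v^2}=\frac{56\pi^2}9-\frac{6561}{400}\cos\left(\frac{2\pi j}3-\frac{5\pi}6\right).
\]
For $j=1,2,3$ the cosine equals $\sqrt3/2$, $0$, $-\sqrt3/2$. By the Rayleigh--Poincar\'e principle, $\lambda_1+\lambda_2$ is at most the sum of the Rayleigh quotients on $T$ of the orthogonal functions $u$ and $v$. Thus \eqref{rayleigh} yields
\[
\Lambda_1+\Lambda_2\le\frac{80}9(c_1+c_2+c_3)-\frac{6561\sqrt3}{800\pi^2}(c_1-c_3).
\]
Here $c_1+c_2+c_3=(1+X+Y)/2$ and $c_1-c_3=1-X\ge0$. Also $6561\sqrt3/(800\pi^2)>4/3$, because $\sqrt3>1.7$ and $\pi^2<10$. Replacing this coefficient by $4/3$, we arrive at the equilateral bound:
\begin{equation}\label{eqbound}
\Lambda_1+\Lambda_2\le\frac{10}3\,\ell(X,Y),\qquad\text{where}\quad \ell(X,Y)=\frac{14+26X+20Y}{15}.
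\end{equation}

\subsection{Parallelogram Bound}\label{parsec}

Away from the equilateral triangle, we let the unknown first eigenfunction of $T$ supply one of the two test functions. For $0<s<1$, consider the disjoint subsets of $T$
\[
T'=T\cap\{t_1>1-s\},\qquad P=\{0<t_1<1-s,\ 0<t_2<s\},
\]
shown in Figure~\ref{fig}. The triangle $T'$ is a copy of $T$ scaled by $s$, so its first eigenfunction has Rayleigh quotient exactly $\lambda_1/s^2$. On the parallelogram $P$ we take
\[
f=\sin\frac{\pi t_1}{1-s}\,\sin\frac{\pi t_2}s .
\]
The mixed term in $|\nabla f|^2$ integrates to zero over $P$. Since $|\nabla t_1|^2=X/q^2$ and $|\nabla t_2|^2=Y/q^2$, the Rayleigh quotient of $f$ is
\[
\frac{\pi^2}{q^2}\left(\frac X{(1-s)^2}+\frac Y{s^2}\right).
\]
Extended by zero, the two functions lie in $H^1_0(T)$ and live on disjoint sets. By the min--max principle, $\lambda_2$ is at most the larger of their Rayleigh quotients. We choose $s=19/29$, for which $s/(1-s)=1.9$ and $s^{-2}=841/361<7/3$. This gives the parallelogram bound:
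\begin{equation}\label{parbound}
\Lambda_2<\frac73\max\{\Lambda_1,\ Y+3.61X\}.
\end{equation}

\subsection{Rectangle Bound}

For thin triangles we inscribe a rectangle, as in \cite{Freitas,AMPR}; one with fixed proportions of the base and height is enough. The rectangle $(\frac{2p}3,\frac{2p+1}3)\times(0,\frac{2q}3)$ lies in $T$. Among its eigenvalues are $\pi^2\bigl(9k^2+9/(4q^2)\bigr)$ for $k=1,2$. Domain monotonicity gives the rectangle bound:
\begin{equation}\label{recbound}
\Lambda_2\le\frac94+36q^2 .
\end{equation}

\section{Proofs in Each Area}

The equilateral triangle has $\lambda_2/\lambda_1=7/3$. To prove Theorem~\ref{main}, we show that $\Lambda_2<\frac73\Lambda_1$ at every point other than $E$.

\subsection{Area I}

This area is the closed triangle in the $(X,Y)$-plane with vertices $E$, $R$, $N$. By \eqref{points},
\[
\ell(E)=4=\Lambda_1(E),\qquad \ell(R)=\frac{37}{15}<\Lambda_1(R),\qquad \ell(N)=\frac{154}{45}<3.43<\Lambda_1(N).
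\]
The concave function $\Lambda_1-\ell$ is therefore positive throughout Area I, except at $E$. At every other point \eqref{eqbound} gives $\Lambda_1+\Lambda_2<\frac{10}3\Lambda_1$, as required.

\subsection{Area II}

By \eqref{parbound}, it suffices to prove
\begin{equation}\label{goal}
Y+3.61X\le\Lambda_1 .
\end{equation}
Area II is the intersection of the convex set $\{q^2\ge1/64\}$ with the polygonal set $\{X\le Y\le1,\ 3X\le Y+1\}$, whose only vertices are $R$ and $N$. It is thus compact and convex, and each of its extreme points is $R$, $N$, or a point with $q=1/8$. Since $\Lambda_1$ is concave, we need only check \eqref{goal} at these points.

At $R$ the left side of \eqref{goal} is $2.305$, and at $N$ it is less than $3.41$, so both cases follow from \eqref{points}. Now let $q=1/8$. The convex function $p^2+3.61(1-p)^2$ equals $4.61/4$ at $p=1/2$ and $1$ at $p=1$. Hence, by \eqref{thin},
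\[
Y+3.61X=p^2+3.61(1-p)^2+4.61q^2\le4.61\cdot\frac{17}{64}<\frac{81}{64}\le\Lambda_1 .
\]

\subsection{Area III}

Here $q\le1/8$, so $36q^2\le\frac92q$. By \eqref{recbound} and \eqref{thin},
\[
\Lambda_2\le\frac94(1+2q)\le\frac94\Lambda_1<\frac73\Lambda_1 .
\]
This completes the proof of Theorem~\ref{main}. \qed

\end{document}
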